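\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\oo}{\mathfrak{o}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Contraction groups along filters for commuting automorphisms of totally disconnected locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Baumgartner and Willis showed that an element of a totally disconnected locally compact metric group which is contracted modulo a closed stable subgroup by the powers of an automorphism is congruent to an element contracted to the identity. We replace the powers by a sequence, or a countably based filter, in a group $\ZZ^d$ of automorphisms, and determine exactly when the conclusion survives. The criterion is that the filter be connected along the cosets of every subgroup. It is satisfied by rays of any slope, by pointed convex cones and by translates of a half-space. It remains sufficient for virtually polycyclic groups of automorphisms when the filter comes from an abelian quotient, and an example shows that this last restriction cannot be dropped.
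\end{abstract}

\section{Introduction}

Contraction groups enter representation theory through the Mautner phenomenon and probability theory through semistable convolution semigroups. In their study one meets elements which are contracted only modulo a subgroup, and one wants to correct them to elements which are contracted outright. For an automorphism $\alpha$ of $G$ and a closed $\alpha$-stable subgroup $H$, this asks for the identity $U_{\alpha/H}=U_\alpha H$ between the relative and the ordinary contraction group.

For compact $H$ the identity was proved in Lie groups by Hazod and Siebert \cite{HS} and in $p$-adic Lie groups by Dani and Shah \cite{DS}. Baumgartner and Willis \cite[Theorem 3.8]{BW} proved it for all closed $H$ in totally disconnected locally compact metric groups, and based their theory of contraction groups on it. Jaworski \cite{J1} removed the metrizability assumption, and Bywaters, Gl\"ockner and Tornier \cite{BGT} treated endomorphisms. For groups which are not totally disconnected the identity can fail; see \cite{J2,RS} for positive and negative results, and \cite{P} for the related shadowing property.

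These results all concern the powers of a single map. With two commuting automorphisms there are many more ways of going to infinity: along a ray of irrational slope, through a cone, or across a half-space. Each is described by a filter $\cF$ on the acting group and has its own contraction groups $U_\cF$ and $U_{\cF/H}$.

Our main result, Theorem~\ref{iff}, determines the countably based filters on $\ZZ^d$, and in particular the sequences, for which $U_{\cF/H}=U_\cF H$ always holds. They are the filters which are \emph{connected along cosets} (Definition~\ref{conn}). Equivalently, the identity holds for all actions as soon as it holds for the shift on $\FF_2^{\ZZ^d}$ modulo its subgroups of periodic configurations. For $d=1$ this is the theorem of Baumgartner, Willis and Jaworski together with a converse.

Sufficiency is proved more generally in Theorem~\ref{main}. There the filter need not have a countable base, only $H$ need be locally compact, and the acting group may be any virtually polycyclic group mapping onto $\ZZ^d$. One might hope that the criterion works for all filters on a polycyclic group. Theorem~\ref{counter} shows that it does not.

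The plan of passing to ever smaller compact stable subgroups is taken from \cite{BW}, and its transfinite form from \cite{J1}. The individual steps need other methods. Section~\ref{facts} prepares them with a rearrangement lemma for paths and a numerical form of Willis's root decomposition for flat groups \cite{W2,W3}. Subsection~\ref{tidy} reduces to compact $H$, by an argument modelled on the extension of partial apartments in a building. Subsection~\ref{simple} treats compact $H$. Its abelian case rests on the injectivity of a module of functions, a point of view familiar from Oberst's work on linear difference equations \cite{O}.

We use the following conventions. The set $\NN$ contains $0$. Topological groups are Hausdorff, automorphisms are homeomorphisms, and filters do not contain the empty set. A set $X$ is stable under $\gamma$ if $\gamma(X)=X$. The standard basis vectors are $\mathbf e_j$, and $\max_F\rho$ is the maximum of the function $\rho$ on the finite set $F$.

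\section{Basic facts about filters and tidy subgroups}\label{facts}

For a filter $\cF$ on a group $\Lambda$, put
$$\cF^*=\{A\subseteq\Lambda: aA\in\cF\text{ for all }a\in\Lambda\}.$$
This is a filter stable under left translations. We call $\cF$ \emph{invariant} if $\cF=\cF^*$. In that case, for $A\in\cF$ and finite $D\subseteq\Lambda$, there is $B\in\cF$ with $DB\subseteq A$. For a finite symmetric set $S\subseteq\Lambda$, an \emph{$S$-path} is a sequence $b_0,\dots,b_l$ with $b_{t+1}\in Sb_t$.

\begin{definition}\label{conn}
The filter $\cF$ is \emph{connected along cosets} if, for every finite symmetric $S\subseteq\Lambda$ and every $A\in\cF^*$, there is $B\in\cF^*$ such that any two points of $B$ in the same right coset of $\langle S\rangle$ are joined by an $S$-path in $A$.
\end{definition}

We write $\ZZ^d$ additively. A \emph{lattice path} has steps $\pm\mathbf e_j$, and is \emph{monotone} if each of its coordinates is monotone.

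\begin{lemma}\label{rearr}
Let $\cF$ be an invariant filter on $\ZZ^d$ which is connected along cosets. Let $\psi\colon\ZZ^m\to\ZZ^d$ be a homomorphism and $A\in\cF$. There is $B\in\cF$ such that, whenever $b$ and $b+\psi(n)$ lie in $B$, there is a monotone lattice path $0=n_0,\dots,n_l=n$ with $b+\psi(n_t)\in A$ for all $t$.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. For fixed $m$ we show, by induction on $j$, that the first $j$ coordinates can be made monotone.

Let $j=0$. By hypothesis, for any $A'\in\cF$ and suitable $B$, there is a lattice path from $0$ to a point of $n+\ker\psi$ along which $b+\psi(\cdot)$ stays in $A'$. Continue to $n$ by following fixed lattice paths for a finite symmetric generating set of $\ker\psi$. On this part $b+\psi(\cdot)$ stays in $A'+D$, for a finite set $D\ni0$ depending only on $\psi$. Take $A'$ with $A'+D\subseteq A$.

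Let $j\ge1$. Apply the lemma to $A$ and the restriction of $\psi$ to the $j$th coordinate hyperplane, obtaining a set $A'\subseteq A$. Apply the case $j-1$ to $A'$, obtaining $B$. We then have a path over $A'$ which is monotone in the first $j-1$ coordinates. Suppose that the $j$th coordinate $k$ of $n$ is non-negative; the other case is symmetric.

For $0\le i\le k$ let $t_i$ be the last time at which the $j$th coordinate equals $i$, and put $t_{-1}=-1$. That coordinate equals $i$ also at time $t_{i-1}+1$. Replace the portion from $t_{i-1}+1$ to $t_i$ by a monotone path over $A$ with the same endpoints. The new path is monotone in the first $j$ coordinates.
\end{proof}

\begin{corollary}\label{convex}
Let $\cF$ be as in the lemma, $E$ a finitely generated submonoid of $\ZZ^d$, $u\in\ZZ^d$ and $A\in\cF$. There is $B\in\cF$ with
$$(B+E+\NN u)\cap(B+E-\NN u)\subseteq A+E.$$
\end{corollary}

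\begin{proof}
Let $u_1,\dots,u_m$ generate $E$, and apply the lemma to the map sending the basis of $\ZZ^{m+1}$ to $u_1,\dots,u_m,u$. Suppose that
$$v=b+\sum k_iu_i+nu=b'+\sum k_i'u_i-n'u,$$
with $b,b'\in B$ and coefficients in $\NN$. A monotone path from $0$ to $(k-k',n+n')$ passes through a point $(l,n)$, and $l_i\le k_i$ for each $i$. Then $a=b+\sum l_iu_i+nu$ lies in $A$, and $v-a\in E$.
\end{proof}

Now let $\alpha$ be an automorphism of a totally disconnected locally compact group $H$. A compact open subgroup $W$ is \emph{tidy} for $\alpha$ if $W=W_+W_-$, where $W_\pm=\bigcap_{n\ge0}\alpha^{\pm n}(W)$, and $\bigcup_{n\ge0}\alpha^n(W_+)$ is closed. A group of automorphisms is \emph{flat} if its elements have a common tidy subgroup. We use the following results.

\begin{itemize}
\item[(F1)] If $W$ is tidy for $\alpha$, and $w\in W$ has relatively compact forward orbit, then $w\in W_-$ \cite[Lemma 2.6]{W2}.
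\item[(F2)] The intersection of two subgroups tidy for $\alpha$ is tidy for $\alpha$ \cite[Lemma 10]{W1}. If $V$ is tidy for every element of $\Gamma$, so is $\gamma(V)$ for each $\gamma\in\Gamma$ \cite[Lemma 4.3]{W2}.
\item[(F3)] Finitely generated abelian groups of automorphisms are flat \cite[Theorem 5.5]{W2}. Polycyclic groups of automorphisms have a flat subgroup of finite index \cite[Section 4]{SW}.
\item[(F4)] In a flat group, the stabiliser of a common tidy subgroup is normal and the quotient is free abelian \cite{W2,W3}.
\end{itemize}

Let $\Gamma$ act on $H$ and let $\pi\colon\Gamma\to\ZZ^d$ be a surjective homomorphism. Suppose that $V$ is tidy for every element of $\Gamma$ and stable under $\ker\pi$. Put $V(a)=\gamma^{-1}(V)$, where $\pi(\gamma)=a$, and $V(F)=\bigcap_{a\in F}V(a)$. Then $\gamma^{-1}(V(F))=V(F+\pi(\gamma))$. By (F2), $V(F)$ is tidy for every element of $\Gamma$ when $F$ is finite and non-empty.

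The next formula is a version of the root decomposition in \cite[Section 6]{W2}. We prove it in the form needed.

\begin{proposition}\label{index}
There are a finite set $\Phi$ of surjective homomorphisms $\ZZ^d\to\ZZ$ and real numbers $c_\rho$ such that, for all finite non-empty $F\subseteq F'$,
$$\log|V(F):V(F')|=\sum_{\rho\in\Phi}c_\rho(\max\nolimits_{F'}\rho-\max\nolimits_F\rho).$$
\end{proposition}

\begin{proof}
For non-empty $E\subseteq\ZZ^d$ and $u\in\ZZ^d$ we have
\begin{equation}\label{T1}
V(E)=V(E-\NN u)\,V(E+\NN u).
\end{equation}
For finite $E$ this is part of tidiness, and the general case follows by compactness.

Let $E$ be a submonoid and let $F$ be a finite set containing $0$. If $\pi(\alpha)\in E$, the forward $\alpha$-orbit of each element of $V(E)$ lies in $V$. So (F1), applied to $V(F)$, gives $V(E)\cap V(F)=V(E+F)$. Hence
$$\phi_E(F):=\log|V(E):V(E+F)|=\log|V(E)V(F)/V(F)|$$
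is finite, and does not increase when $E$ is enlarged. We claim that
\begin{equation}\label{MV}
\phi_E=\phi_{E+\NN u}+\phi_{E-\NN u}-\phi_{E+\ZZ u}.
\end{equation}
Write \eqref{T1} as $W=W_+W_-$ for $W=V(E)$, and put $W_0=W_+\cap W_-$. Do the same for $W'=V(E+F)$. The map $(x,y)\mapsto xy^{-1}$ carries normalised Haar measure on $W_+\times W_-$ to that on $W$, because it is equivariant for a transitive action which preserves the latter. The preimage of $W'$ is a union of $|W_0:W_0'|$ cosets of $W_+'\times W_-'$. Comparing measures gives \eqref{MV}.

Next, $\phi_E(F+\{0,u\})=\phi_E(F)+\phi_E(\{0,u\})$. By \eqref{MV} it suffices to check this when $u\in E$ or $-u\in E$. In the first case adding $\{0,u\}$ to $E$ changes nothing, and in the second it translates $E$ by $u$; the identity follows in both. Hence $\phi_E(D_n)=n\phi_E(D_1)$ for the cubes $D_n=\{-n,\dots,n\}^d$.

We now show, by induction on the integer $\exp\phi_E(D_1)$, that $\phi_E$ is a linear combination of functions $F\mapsto\max_F\rho$ with $\rho\colon\ZZ^d\to\ZZ$ surjective.

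Suppose first that, for every $u$, one of the numbers $\phi_E(\{0,\pm u\})$ vanishes. Then the groups $V(E+a)$ form a chain. The signed logarithmic index $\Delta(a)$ of $V(E+a)$ in $V(E)$ is a homomorphism whose non-zero values have modulus at least $\log2$. Thus $\Delta$ is zero or a positive multiple of a surjection onto $\ZZ$, and $\phi_E(F)=\max_F\Delta$.

Otherwise choose $u$ for which neither number vanishes, and let $E'$ be any of the three monoids on the right of \eqref{MV}. Then $\phi_{E'}\ne\phi_E$, since $E'$ contains $u$ or $-u$. If $\phi_{E'}(D_1)=\phi_E(D_1)$, then $V(E')V(D_n)=V(E)V(D_n)$ for all $n$. Multiplying by $V(F)$, with $F\subseteq D_n$, would give $\phi_{E'}=\phi_E$. Therefore $\phi_{E'}(D_1)<\phi_E(D_1)$, and \eqref{MV} completes the induction.

Finally take $E=\{0\}$, and translate $F$ and $F'$ so that $0\in F$.
\end{proof}

\begin{corollary}\label{glue}
Let $F,F_0,F_1,F_2$ be finite and non-empty.
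\begin{itemize}
\item[(1)] If $\rho(a)\le\max_F\rho$ for all $\rho\in\Phi$, then $V(F)\le V(a)$.
\item[(2)] If $F_0\subseteq F_1\cap F_2$ and $\max_{F_0}\rho=\min(\max_{F_1}\rho,\max_{F_2}\rho)$ for all $\rho\in\Phi$, then $V(F_0)=V(F_1)V(F_2)$.
\end{itemize}
\end{corollary}

\begin{proof}
The formula gives $|V(F):V(F\cup\{a\})|=1$ in the first case, and $|V(F_1):V(F_1\cup F_2)|=|V(F_0):V(F_2)|$ in the second.
\end{proof}

\section{Contraction groups along a filter}

\subsection{Definitions and basic properties}

\begin{notation}
Let $\Gamma$ act by automorphisms on a topological group $G$. Let $\pi\colon\Gamma\to\Lambda$ be a surjective homomorphism, taken to be the identity if none is mentioned, and put $\Gamma_A=\pi^{-1}(A)$. Let $\cF$ be a filter on $\Lambda$ and $H$ a subgroup of $G$. Then $U_{\cF/H}$ is the set of $x\in G$ such that, for every identity neighbourhood $O$, there is $A\in\cF$ with
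$$\gamma(x)\in OH\quad\text{for all }\gamma\in\Gamma_A.$$
We write $U_\cF$ when $H$ is trivial.
\end{notation}

Convergence modulo $H$ thus means convergence in $G/H$, as in \cite{BGT}. A sequence $(\gamma_n)$ is covered by taking the filter generated by its tails. The sequence $(\alpha^n)$ gives $U_{\alpha/H}$ and $U_\alpha$.

\begin{lemma}\label{basic}
\textup{(1)} If $H$ is $\Gamma$-stable, then $U_{\cF^*/H}=U_{\cF/H}=U_{\cF/H}H\supseteq U_\cF H$.

\textup{(2)} For a non-empty family of compact subgroups $K_i$ with intersection $K$, we have $\bigcap_iU_{\cF/K_i}=U_{\cF/K}$.
\end{lemma}

\begin{proof}
For $x\in U_{\cF/H}$ let $A(O)$ be the set of $a$ such that $\gamma(x)\in OH$ whenever $\pi(\gamma)=a$. Then $\pi(\delta)A(O)=A(\delta(O))\in\cF$ for all $\delta\in\Gamma$, so $A(O)\in\cF^*$. The rest of (1) is clear.

For a compact subgroup $K$, membership of $x$ in $U_{\cF/K}$ means that $\gamma(x)$ converges to a point of $K$ along every ultrafilter containing the sets $\Gamma_A$, $A\in\cF$. Uniqueness of limits gives (2).
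\end{proof}

We can now state the two theorems.

\begin{theorem}\label{main}
Let $\Gamma$ be virtually polycyclic, let $\pi\colon\Gamma\to\ZZ^d$ be a surjective homomorphism, and let $\cF$ be a filter on $\ZZ^d$ which is connected along cosets. Let $\Gamma$ act by automorphisms on a topological group $G$, and let $H$ be a $\Gamma$-stable totally disconnected locally compact subgroup. Then
$$U_{\cF/H}=U_\cF H.$$
\end{theorem}

In particular, if $H$ is normal, the quotient map carries $U_\cF$ onto the corresponding contraction group of $G/H$.

A group $\Gamma$ acts on $\FF_p^\Gamma$ by the shift $\gamma(x)(\delta)=x(\delta\gamma)$. For this action $U_\cF$ consists of the functions vanishing on a member of $\cF^*$. For $L\le\Gamma$, let $H_L$ be the subgroup of functions constant on each right coset of $L$.

\begin{theorem}\label{iff}
For a filter $\cF$ on $\ZZ^d$ with a countable base, the following are equivalent.
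\begin{itemize}
\item[(1)] $U_{\cF/H}=U_\cF H$ for every action of $\ZZ^d$ by automorphisms on a totally disconnected locally compact group and every closed stable subgroup $H$.
\item[(2)] $U_{\cF/H_L}=U_\cF+H_L$ in $\FF_2^{\ZZ^d}$ for every subgroup $L\le\ZZ^d$.
\item[(3)] $\cF$ is connected along cosets.
\end{itemize}
\end{theorem}

Until Subsection~\ref{proofs} we assume that $\Gamma$ is poly-$\ZZ$, that $\pi\colon\Gamma\to\ZZ^d$ is surjective with kernel $N$, and that $\cF$ is invariant and connected along cosets. Every subgroup of $\Gamma$ is then finitely generated. The following notion isolates one step of the correction process.

\begin{definition}
Let $K$ be a $\Gamma$-stable totally disconnected locally compact subgroup of $G$. A compact open subgroup $V$ of $K$ is \emph{traceable} in $K$ if there are an open subgroup $V'\le K$ and a finite set $T\subseteq\Gamma$ with the following property. Whenever $A\in\cF$ and $(k_\gamma)_{\gamma\in\Gamma}$ is a family in $K$ with
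\begin{equation}\label{pseudo}
\gamma(k_\gamma^{-1}k_{\tau\gamma})\in V'\qquad(\tau\in T,\ \gamma\in\Gamma_A),
\end{equation}
there are $h\in K$ and $B\in\cF$ such that $\gamma(k_\gamma^{-1}h)\in V$ for all $\gamma\in\Gamma_B$.
\end{definition}

\begin{lemma}\label{step}
Let $V$ be traceable in $K$, and put $V_0=\bigcap_{\gamma\in\Gamma}\gamma(V)$. For every $x\in U_{\cF/K}$ there is $h\in K$ with $xh\in U_{\cF/V_0}$.
\end{lemma}

\begin{proof}
Choose an identity neighbourhood $O$ in $G$ with $O^{-1}O\cap K\subseteq V$ and $O^{-1}\tau^{-1}(O)\cap K\subseteq V'$ for all $\tau\in T$. Choose $A_1\in\cF$ and elements $k_\gamma\in K$ such that $\gamma(xk_\gamma)\in O$ for $\gamma\in\Gamma_{A_1}$. Since
$$\gamma(k_\gamma^{-1}k_{\tau\gamma})=\gamma(xk_\gamma)^{-1}\,\tau^{-1}\bigl(\tau\gamma(xk_{\tau\gamma})\bigr),$$
condition \eqref{pseudo} holds for any $A\in\cF$ with $A\cup(A+\pi(T))\subseteq A_1$. We obtain $h\in K$ and $B\in\cF$ with $\gamma(xh)\in OV$ for $\gamma\in\Gamma_B$.

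For $O'\subseteq O$ we have $OV\cap O'K\subseteq O'V$. Hence $xh\in U_{\cF/V}$. Invariance of $\cF$ gives $xh\in U_{\cF/\delta(V)}$ for every $\delta\in\Gamma$, and Lemma~\ref{basic}(2) applies.
\end{proof}

\subsection{Tracing within a tidy subgroup}\label{tidy}

\begin{proposition}\label{tidytrace}
If $V\le K$ is tidy for every element of $\Gamma$ and stable under $N$, then $V$ is traceable in $K$.
\end{proposition}

\begin{proof}
Take $\Phi$ from Proposition~\ref{index}. For each choice of signs, the monoid $\{a:\pm\rho(a)\ge0\text{ for }\rho\in\Phi\}$ is finitely generated, by Gordan's lemma. Let $u_1,\dots,u_m$ list generators of all these monoids, and let $M$ bound all $|\rho(\mathbf e_j)|$.

We need a finite set $Z\ni0$ and points $z_{\rho,i}\in\ZZ^d$, for $\rho\in\Phi$ and $0\le i\le M$, such that
$$\rho(z_{\rho,i})=\max\nolimits_Z\rho+i,\qquad \sigma(z_{\rho,i})\le\max\nolimits_Z\sigma\quad(\sigma\in\Phi,\ \sigma\ne\rho).$$
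Let $Z$ be the set of lattice points in the Euclidean ball of radius $r$, so that $\max_Z\rho=r\|\rho\|+O(1)$. Let $w_\rho$ be the unit vector maximising $\rho$. Since $\rho$ is surjective, we may take $z_{\rho,i}=rw_\rho+O(1)$ with the prescribed value of $\rho$. Distinct members of $\Phi$ have distinct $w_\rho$, so the inequalities hold for large $r$.

Let $Z'$ consist of the sets $Z$ and $Z\pm\mathbf e_j$ and the points $z_{\rho,i}$. Put $Z''=Z'+\{0,u_1,\dots,u_m\}$ and $V'=V(Z'')$. Let $T$ be a finite set containing a symmetric generating set of $N$, with $\pi(T)\supseteq Z''$.

Assume \eqref{pseudo}. For $a\in A$ the coset $X_a=k_\gamma V(a)$ does not depend on the choice of $\gamma\in\pi^{-1}(a)$, because $T$ contains generators of $N$. Call a finite set $F\subseteq A$ \emph{consistent} if $\bigcap_{a\in F}X_a\ne\emptyset$. Choose $A_0\in\cF$ with $A_0+Z''\subseteq A$. For $a=\pi(\gamma)\in A_0$, the element $k_\gamma$ shows that $a+Z''$ is consistent.

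We shall use the following gluing rule. \emph{If $F_0,F_1,F_2$ are as in Corollary~\ref{glue}(2), and $F_1,F_2$ are consistent, then $F_1\cup F_2$ is consistent.} Indeed, if $h_i\in\bigcap_{a\in F_i}X_a$, then $h_1^{-1}h_2\in V(F_0)=V(F_1)V(F_2)$, so $h_1V(F_1)$ meets $h_2V(F_2)$.

\emph{Step 1: there is $A_1\in\cF$ such that $\{b,b'\}+Z'$ is consistent for all $b,b'\in A_1$.}
Apply Lemma~\ref{rearr} to $A_0$ and the map $\mathbf e_i\mapsto u_i$ to obtain $A_1$. The difference $b'-b$ lies in one of the monoids above. Hence there is a sequence $b=b_0,\dots,b_l=b'$ in $A_0$, with steps among the $u_i$, along which every $\rho\in\Phi$ is monotone. The gluing rule applies to
$$F_0=b_t+Z',\qquad F_1=\{b_0,\dots,b_t\}+Z',\qquad F_2=\{b_t,b_{t+1}\}+Z'\subseteq b_t+Z''.$$
Induction on $t$ proves the assertion.

\emph{Step 2: for every lattice path $b_0,\dots,b_l$ in $A_1$, the set $\{b_0,\dots,b_l\}+Z$ is consistent.}
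Suppose inductively that $h\in X_a$ for all $a$ in $F=\{b_0,\dots,b_t\}+Z$. Put $F'=\{b_t,b_{t+1}\}+Z$. For $\rho\in\Phi$ choose $a_\rho=b_t+z_{\rho,i}$ so that
$$\rho(a_\rho)=\min(\max\nolimits_F\rho,\max\nolimits_{F'}\rho).$$
This is possible by the choice of $M$. Let $s\le t$ maximise $\rho(b_s)$. By Corollary~\ref{glue}(1),
$$V(\{b_s,b_t\}+Z)\le V(a_\rho).$$
Step 1 gives an element $h'$ lying in $X_a$ for all $a\in\{b_s,b_t\}+Z'$, and in particular for $a=a_\rho$. As $h'^{-1}h\in V(\{b_s,b_t\}+Z)$, it follows that $h\in X_{a_\rho}$.

Now put $F_0=(b_t+Z)\cup\{a_\rho:\rho\in\Phi\}$, $F_1=F\cup F_0$ and $F_2=F'\cup F_0$. The set $F_1$ is consistent because of $h$, and $F_2$ is consistent because it lies in $b_t+Z'$. The gluing rule applies and completes the induction.

Finally choose $B\in\cF$ such that any two of its points are joined by a lattice path in $A_1$. Every finite subset of $B$ lies on one such path and is therefore consistent. By compactness there is $h\in\bigcap_{a\in B}X_a$, as required.
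\end{proof}

\subsection{Tracing in a simple quotient}\label{simple}

Fix a prime $p$ and put $R=\FF_p\Gamma$. This ring is Noetherian and has finite global dimension, being an iterated skew Laurent extension of a field \cite[Chapters 1 and 7]{MR}. It is graded by $\ZZ^d$ through $\pi$. For $q\in R^m$, let $\supp q\subseteq\ZZ^d$ be the set of degrees of its non-zero homogeneous components.

Regard $\Omega=\FF_p^\Gamma$ as the linear dual of $R$. It is a right $R$-module under $(\omega r)(\gamma)=\omega(r\gamma)$. For a submonoid $E\subseteq\ZZ^d$, let $C_E$ be the submodule of functions which vanish on $\Gamma_{A+E}$ for some $A\in\cF$.

\begin{lemma}\label{groebner}
Let $Q\le R^m$ be a submodule and let $<$ be a total group order on $\ZZ^d$. There is a finite set $Y$ of negative elements such that $\Ext^1_R(R^m/Q,C_E)=0$ for every submonoid $E\supseteq Y$.
\end{lemma}

\begin{proof}
We use Gr\"obner division. After changing signs we may suppose that all $\mathbf e_j$ are positive. Then $\NN^d$ is well ordered, by Dickson's lemma. The subring $R_+$ of elements supported in $\NN^d$ is an iterated skew polynomial ring over $\FF_pN$, and so is Noetherian.

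Choose non-zero $q_1,\dots,q_s\in Q\cap R_+^m$ whose top homogeneous components generate the same $R_+$-module as the top components of all elements of $Q\cap R_+^m$. Let $a_i=\max\supp q_i$, and let $Y$ be the set of non-zero elements of the sets $\supp q_i-a_i$.

Let $E\supseteq Y$ and $q\in Q$. We claim that $q$ is an $\FF_p$-linear combination of elements $q_i\gamma$ with $a_i+\pi(\gamma)\in\supp q+E$. After multiplying by an element of $\Gamma$ we may suppose that $q\in R_+^m$. Its top component, of degree $a$ say, can be cancelled by a combination of elements $q_i\gamma$ with $\pi(\gamma)=a-a_i\in\NN^d$. The remainder lies in $Q\cap R_+^m$, has smaller top degree, and is supported in $\supp q+E$. The claim follows by well-ordering.

Now let $f\colon Q\to C_E$ be a homomorphism. Define a linear form on $Q$ by $\vartheta(q)=f(q)(1)$, so that $f(q)(\gamma)=\vartheta(q\gamma)$. Choose $A\in\cF$ such that every $f(q_i)$ vanishes on $\Gamma_{A+E}$, and $B\in\cF$ with $B-a_i\subseteq A$ for all $i$. By the claim, $\vartheta$ vanishes on the elements of $Q$ supported in $B+E$.

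Extend $\vartheta$ linearly to $R^m$ so that it vanishes on all elements supported in $B+E$. The formula $f(q)(\gamma)=\vartheta(q\gamma)$ then extends $f$ to a homomorphism $R^m\to C_E$.
\end{proof}

\begin{proposition}\label{injective}
The $R$-module $C_{\{0\}}$ is injective.
\end{proposition}

\begin{proof}
For finitely generated $E$ and $u\in\ZZ^d$ there is an exact sequence
\begin{equation}\label{ses}
0\to C_{E+\ZZ u}\to C_{E+\NN u}\oplus C_{E-\NN u}\to C_E\to0.
\end{equation}
Only surjectivity needs comment. Let $\omega$ vanish on $\Gamma_{A+E}$ and take $B$ from Corollary~\ref{convex}. Split $\omega$ into its parts outside and inside $\Gamma_{B+E+\NN u}$. The first part lies in $C_{E+\NN u}$. The second vanishes on $\Gamma_{B+E-\NN u}$.

Fix a right ideal $I$. Call $E$ \emph{bad} if $\Ext^i_R(R/I,C_E)\ne0$ for some $i\ge1$. By Baer's criterion it suffices to show that $\{0\}$ is not bad. Suppose that it is.

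If $E$ is finitely generated and bad, the long exact sequence of \eqref{ses} shows that one of $E+\NN u$, $E-\NN u$ and $E+\ZZ u$ is bad. Running through all $u$, we obtain an increasing sequence of finitely generated bad monoids $E_n$ whose union $E$ satisfies $E\cup-E=\ZZ^d$. There is a total group order all of whose negative elements lie in $E$: order $\ZZ^d/(E\cap-E)$ with the image of $E$ as non-positive cone, and break ties by any group order on $E\cap-E$.

The functors $\Ext_R^i(R/I,-)$ vanish for large $i$. By dimension shifting in a resolution by finitely generated free modules, each of the remaining ones with $i\ge1$ has the form $\Ext^1_R(R^m/Q,-)$. Lemma~\ref{groebner} gives finitely many finite sets $Y$, and $E_n$ contains them all when $n$ is large. Then $E_n$ is not bad, a contradiction.
\end{proof}

\begin{proposition}\label{simpletrace}
Let $K$ be compact and let $V$ be an open normal subgroup with $K/V$ simple. Then $V$ is traceable in $K$.
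\end{proposition}

\begin{proof}
Suppose first that $V$ is the kernel of a homomorphism $\theta\colon K\to\FF_p$. Put $\omega_h(\gamma)=\theta(\gamma(h))$ for $h\in K$. The functions $\omega_h$ form a closed subspace $X$ of $\Omega$. Its annihilator $I\subseteq R$ is a right ideal, since $\omega_h(r\delta)=\omega_{\delta(h)}(r)$. By duality, $X=\{\omega:\omega I=0\}$.

Let $r_1,\dots,r_s$ generate $I$. Let $T\subseteq\Gamma$ be a finite non-empty set whose span contains them, and put $V'=\bigcap_{\tau\in T}\tau^{-1}(V)$. Assume \eqref{pseudo} and define $\omega(\gamma)=\theta(\gamma(k_\gamma))$. For $\gamma\in\Gamma_A$ the functions $\omega$ and $\omega_{k_\gamma}$ agree on $T\gamma$, and so $\omega(r_i\gamma)=0$.

Thus $r\mapsto\omega r$ maps $I$ into $C_{\{0\}}$. By Proposition~\ref{injective} there is $c\in C_{\{0\}}$ with $(\omega-c)I=0$. Hence $\omega-c=\omega_h$ for some $h\in K$, and $\gamma(k_\gamma^{-1}h)\in V$ wherever $c(\gamma)=0$.

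Now suppose that $K/V$ is non-abelian. Let $L$ be the stabiliser of $V$ in $\Gamma$. Take $V'=V$, and let $T$ be a finite symmetric generating set of $L$ which contains one of $L\cap N$. Put $V_\gamma=\gamma^{-1}(V)$. Then $V_\gamma=V_\delta$ exactly when $L\gamma=L\delta$, and \eqref{pseudo} says that $k_{\tau\gamma}V_\gamma=k_\gamma V_\gamma$ for $\tau\in T$ and $\gamma\in\Gamma_A$.

Choose $B$ by Definition~\ref{conn} for $A$ and $S=\pi(T)$. Two elements $\gamma,\delta\in\Gamma_B$ with $L\gamma=L\delta$ are joined by a $T$-path in $\Gamma_A$: lift an $S$-path, and finish with steps in $L\cap N$. Hence $k_\gamma V_\gamma=k_\delta V_\delta$.

A group maps onto the product of its quotients by finitely many distinct normal subgroups whenever these quotients are non-abelian simple. The cosets $k_\gamma V_\gamma$, for $\gamma\in\Gamma_B$, therefore have the finite intersection property. Any $h$ in their intersection is as required.
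\end{proof}

\subsection{Proofs of the theorems}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{basic} we may assume that $\cF$ is invariant, and need only prove that $U_{\cF/H}\subseteq U_\cF H$. Let $x\in U_{\cF/H}$.

Assume first that $\Gamma$ is poly-$\ZZ$ and that $H$ has a subgroup which is tidy for every element of $\Gamma$ and stable under $\ker\pi$. By (F3) this covers the case $\Gamma=\ZZ^d$. Consider the cosets $yK\subseteq xH$ for which $K$ is a compact $\Gamma$-stable subgroup of $H$ and $y\in U_{\cF/K}$. Such cosets exist, by Proposition~\ref{tidytrace} and Lemma~\ref{step}. The intersection of a chain of them is again one of them, by compactness and Lemma~\ref{basic}. Hence there is a minimal one, $yK$.

If the profinite group $K$ were non-trivial, it would have an open normal subgroup $V$ with simple quotient. Proposition~\ref{simpletrace} and Lemma~\ref{step} would then give a strictly smaller coset $yhV_0$. So $K$ is trivial and $y\in U_\cF\cap xH$.

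In general, (F3) gives a poly-$\ZZ$ subgroup $\Gamma'$ of finite index with a common tidy subgroup $V\le H$. Let $N'$ be the stabiliser of $V$ in $\Gamma'\cap\ker\pi$. By (F4), $N'$ is the kernel of a surjection $\pi'\colon\Gamma'\to\ZZ^{d'}$. Write $\pi|_{\Gamma'}=\psi\circ\pi'$.

Each member of $\cF$ contains a translate of any given finite set, and so meets the finite index subgroup $\psi(\ZZ^{d'})$. The sets $\psi^{-1}(A)$, $A\in\cF$, thus generate an invariant filter $\cF'$. It is connected along cosets: given a finite symmetric $S=\{s_1,\dots,s_m\}\subseteq\ZZ^{d'}$, apply Lemma~\ref{rearr} to $\mathbf e_i\mapsto\psi(s_i)$. The first part of the proof gives $y\in U_{\cF'}\cap xH$.

Finally write $\Gamma=\bigcup_j\delta_j\Gamma'$ as a finite union. Given $O$, choose $A\in\cF$ with $\gamma'(y)\in\bigcap_j\delta_j^{-1}(O)$ for all $\gamma'\in\Gamma'\cap\Gamma_A$. Then $\gamma(y)\in O$ whenever $\pi(\gamma)\in\bigcap_j(A+\pi(\delta_j))$. Hence $y\in U_\cF$.
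\end{proof}

\begin{proof}[Proof of Theorem~\ref{iff}]
Theorem~\ref{main} shows that (3) implies (1), and (2) is a case of (1). Suppose that (3) fails for $S$ and $A\in\cF^*$, and put $L=\langle S\rangle$. Call two points of $A$ \emph{separated} if they lie in the same $L$-coset but in different $S$-path components of $A$. Every member of $\cF^*$ contains a separated pair.

Let $A_0\supseteq A_1\supseteq\cdots$ be a base of $\cF$, and enumerate $\ZZ^d$ as $c_0,c_1,\dots$. The sets $\bigcup_j(A_{n_j}+c_j)$ form a base of $\cF^*$. We claim that there is $i$ with the following property: for every $n$ there is $j$ such that, for every $m$, the set $(A_n+c_i)\times(A_m+c_j)$ contains a separated pair $p_{n,m}$.

If not, there are numbers $n(i)$ and $m(i,j)$ such that no set $(A_{n(i)}+c_i)\times(A_{m(i,j)}+c_j)$ contains a separated pair. Put $n_j=\max\{n(j),m(0,j),\dots,m(j,j)\}$. Then $\bigcup_j(A_{n_j}+c_j)$ is a member of $\cF^*$ without a separated pair. This proves the claim.

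Colour the components of $A$ independently and uniformly with $0$ and $1$, and extend by zero to a function $x$ on $\ZZ^d$. Each $p_{n,m}$ receives two colours with probability $1/2$. By Fatou's lemma, applied twice, there is a colouring such that, for infinitely many $n$, this happens for infinitely many $m$. Every member of $\cF^*$ then contains a separated pair with two colours. So $x\notin U_\cF+H_L$.

On the other hand, let $D$ be finite. Choose a finite $D'\supseteq D$ containing an $S$-path between any two points of $D$ in the same $L$-coset. If $a+D'\subseteq A$, the shift of $x$ by $a$ agrees on $D$ with an element of $H_L$. These $a$ form a member of $\cF$. Hence $x\in U_{\cF/H_L}$, and (2) fails.
\end{proof}

\subsection{Examples and an application}

\begin{example}\label{examples}
Let $\chi$ be a non-zero linear form on $\RR^d$.

(1) If $\cF^*$ has a base of sets $C\cap\ZZ^d$ with $C$ convex, then $\cF$ is connected along cosets. Indeed, two points in a coset of $\langle S\rangle$ are joined by an $S$-path within a distance $r=r(S)$ of the segment between them, and we may take $B\in\cF^*$ with $B+\{-r,\dots,r\}^d\subseteq C$. This covers the limits $\chi(a)\to\infty$ and $\min_ja_j\to\infty$.

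(2) Let $\Sigma\subseteq\ZZ^d$ be at finite Hausdorff distance from a convex set $C$ on which $\chi$ is unbounded above. Let $\cF$ be generated by the sets $\Sigma\cap\{\chi\ge n\}$. A set belongs to $\cF^*$ exactly when, for each $r$, it contains all lattice points within $r$ of $C$ at which $\chi$ is large enough. The convex sets
$$\{v:\chi(v)\ge g(\dist(v,C))\},\qquad g\colon[0,\infty)\to\RR\text{ convex and increasing},$$
therefore give a base of $\cF^*$, and (1) applies. Thus the factorisation holds along $\alpha^n\beta^{\lfloor\theta n\rfloor}$, for commuting $\alpha,\beta$ and any real $\theta$. It also holds for convergence to infinity in the lattice points of any pointed closed convex cone with non-empty interior.

(3) Convexity is not necessary. Let $\cF$ be generated by the cofinite subsets of the half-space $\{a\in\ZZ^d:\chi(a)\ge0\}$. Then $A\in\cF^*$ exactly when its complement meets each set $\{\chi\ge-r\}$ in finitely many points. The factorisation always holds along $\cF$ if and only if $\chi$ is injective on $\ZZ^d$.

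Indeed, suppose that $\chi$ is injective, and let $E$ be the monoid generated by the elements of $S$ at which $\chi$ is positive. Then $B=\{b:b+E\subseteq A\}$ belongs to $\cF^*$. If $b'-b\in\langle S\rangle=E-E$, then $b+E$ meets $b'+E$, which gives the required path. If instead $\chi(u)=0$ with $u\ne0$, the definition fails for $S=\{\pm u\}$ and $A=\ZZ^d\setminus\{0\}$.

(4) If $d=1$ and $\cF$ is connected along cosets, then $\cF^*$ has a base of intervals. So it is $\{\ZZ\}$, or is generated by the tails at $+\infty$ or by those at $-\infty$. The factorisation therefore fails in general along $(\alpha^{n^2})$. For $d=2$ it fails along the union of the two positive half-axes: $U_{\alpha/H}\cap U_{\beta/H}$ can be larger than $(U_\alpha\cap U_\beta)H$.
\end{example}

The next result combines Theorem~\ref{main} with the argument by which Boyle and Lind \cite{BL} find non-expansive half-spaces.

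\begin{corollary}
Let $\ZZ^d$ act by automorphisms on a totally disconnected locally compact group $G$. Either the stable compact open subgroups form a base of identity neighbourhoods, or there are $x\ne e$ and a non-zero linear form $\chi$ such that $a(x)\to e$ as $\chi(a)\to\infty$.
\end{corollary}

\begin{proof}
If the first alternative fails, there is a compact open subgroup $V$ for which $V_0=\bigcap_aa(V)$ is not open. Choose $x_n\notin V_0$ with $a(x_n)\in V$ for $\|a\|\le n$. Let $a_n$ be a shortest vector with $y_n=a_n(x_n)\notin V$. Passing to a subsequence, let $-a_n/\|a_n\|$ converge to $u$, and put $\chi(a)=\langle a,u\rangle$.

If $\chi(a)>0$, then $\|a+a_n\|<\|a_n\|$ for large $n$, and so $a(y_n)\in V$. Hence $(y_n)$ has a cluster point $y\notin V$ with $a(y)\in V$ whenever $\chi(a)>0$. For the filter $\cF$ describing $\chi\to\infty$, Lemma~\ref{basic}(2) and Theorem~\ref{main} give $y\in U_{\cF/V_0}=U_\cF V_0$. As $y\notin V_0$, the group $U_\cF$ is non-trivial.
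\end{proof}

\section{The limits of the criterion}

Theorem~\ref{main} restricts both the acting group and the filter. Some restriction on the group is needed even for the simplest filter.

\begin{example}
Suppose that $\FF_pN$ has a strictly increasing chain of right ideals $I_0\subset I_1\subset\cdots$, with union $I$. Let $\pi$ project $\Gamma=N\times\ZZ$ onto $\ZZ$, and let $\cF$ be generated by the tails at $+\infty$. View elements of $\FF_p^\Gamma$ as sequences $(x_n)$ of linear forms on $\FF_pN$, and let $H$ consist of those whose terms all annihilate $I$.

For $n\ge0$ choose $x_n$ annihilating $I_n$ but not $I$, and put $x_n=0$ for $n<0$. Then $x\in U_{\cF/H}$. The elements of $U_\cF$ have $n$th term zero for large $n$, so $x\notin U_\cF+H$.
\end{example}

Thus extending Theorem~\ref{main} to $N\times\ZZ$ would require $\FF_pN$ to be Noetherian. To our knowledge the virtually polycyclic groups are the only ones known to have this property; see \cite{BBS}. The restriction on the filter is needed as well.

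\begin{theorem}\label{counter}
There are a polycyclic group $\Gamma\cong\ZZ^3\rtimes\ZZ$ and a countably based invariant filter $\cF$ on $\Gamma$, connected along cosets, such that $U_{\cF/H}\ne U_\cF+H$ for some closed shift-stable subgroup $H$ of $\FF_2^\Gamma$.
\end{theorem}

Connectedness along cosets gives $U_{\cF/H_L}=U_\cF+H_L$ for every $L\le\Gamma$. Indeed, an element of $U_{\cF/H_L}$ is constant along $S$-paths in some member of $\cF$, where $S$ generates $L$. Hence neither (2) nor (3) of Theorem~\ref{iff} implies (1) for this group.

The subgroup $H$ will be a twisted form of Ledrappier's three-dot system. It relates the apex of a pyramid to its base. We cut out of the pyramid a notch which no subgroup of $\Gamma$ detects.

\begin{proof}
\emph{The group.}
Let $\lambda$ be a non-real root of $X^3+X-1$, and let $\mu\in(0,1)$ be the real root. Then $|\lambda|>1$. Write $w\mapsto w'$ for the real embedding of $\mathbb Q(\lambda)$. The map $w\mapsto(w,w')$ makes $\oo=\ZZ[\lambda]$ a lattice in $\mathbb C\times\RR$. Let $\Gamma=\oo\times\ZZ$, with product
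$$(v,m)(w,n)=(w+\lambda^nv,\ m+n),$$
and call $n$ the \emph{height} of $(w,n)$.

No non-zero power of $\lambda$ is real, since the only real elements of $\mathbb Q(\lambda)$ are rational and $\lambda$ is a unit of modulus greater than $1$. So each such power generates the cubic field. It follows that a subgroup of $\Gamma$ lies in $\oo$, has finite index, or is cyclic with a generator of positive height. It also follows that the arguments of the powers $\lambda^{-j}$, $j\ge1$, are dense in the circle.

Consider the compact convex set
$$\Pi=\Bigl\{\sum_{j\ge1}t_j\lambda^{-j}:0\le t_j\le1\Bigr\}\subseteq\mathbb C.$$
Let $\ell$ be a real linear form on $\mathbb C$ which vanishes at no $\lambda^{-j}$. It attains its maximum on $\Pi$ for only one sequence $(t_j)$, namely $t_j=1$ if $\ell(\lambda^{-j})>0$ and $t_j=0$ otherwise. Call the resulting point $\zeta$. By density, this sequence determines $\ell$ up to a positive factor. So uncountably many points $\zeta$ arise.

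Fix $\ell$ with $\zeta\notin\mathbb Q(\lambda)$, normalised by $\ell(\zeta)=1$. For integers $r\ge1$ put $\Pi_r=\{z\in\Pi:\ell(z)\le1-1/r\}$. These convex sets contain $0$, and the sets $\Pi\setminus\Pi_r$ shrink to $\zeta$.

\emph{The filter.}
For $i\ge0$ put $b_i=2\cdot4^i$, $h_i=4^{i+1}$ and $J_i=\{n:4^i<n\le h_i\}$. For $n\in J_i$ define
$$K(n,r)=\begin{cases}\{0\}&\text{if }n<b_i-r,\\ \lambda^{h_i}\Pi&\text{if }|n-b_i|\le r,\\ \lambda^{h_i}\Pi_r&\text{if }n>b_i+r,\end{cases}$$
and let $P_i(r)$ be the finite set
$$P_i(r)=\{(w,n):n\in J_i,\ \dist(w,K(n,r))\le r|\lambda|^n,\ |w'|\le r\mu^n\}.$$
These sets increase with $r$. Let $\mathcal G$ consist of the sets which, for each $r$, contain $P_i(r)$ for all large $i$.

The filter $\mathcal G$ is invariant. Left multiplication by $(v,0)$ changes $w$ by $\lambda^nv$, which is absorbed by increasing $r$. Left multiplication by $(0,\pm1)$ changes only the height. For this case, note that $K(n,r)\subseteq K(n\pm1,r+1)$ within a block $J_i$. At the two heights $h_i$ and $h_i+1$, for large $i$, the set $K(n,r)$ lies within $O(|\lambda|^n)$ of $0$.

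\emph{Connectedness.}
Let $L=\langle S\rangle$ and $A\in\mathcal G$. It suffices to join points of a suitable $B$ in the same coset by sequences in $A$ with steps in a fixed finite set $D$, where $D\subseteq L$ unless $L$ has finite index. Such sequences can be replaced by $S$-paths in $D'A$, for a finite set $D'$ depending only on $D$ and $S$, and $\mathcal G$ is invariant.

We take $B=\bigcup_{i\ge i_0}P_i(r_i)$, where $r_i\to\infty$ and $r_i\le r_{i+1}\le r_i+1$. We shall find functions $R(r)$ and $i(r)$, depending only on $L$, such that the joining sequences lie in $\bigcup_{i\ge i_0}P_i(R(r_i))$ provided that $i\ge i(r_i)$ for all $i\ge i_0$. If $i_0$ is large and $r_i$ grows slowly enough, this proviso holds and the union lies in $A$.

If $L\le\oo$, the two points have the same height $n$. The conditions defining $P_i(r)$ at that height are convex in $(w,w')$. Rescale by $\lambda^{-n}$ and follow the straight segment, up to a bounded error, with steps in $L$. If $L$ has finite index, join each point in the same way to the point $(0,n)$ at its height, using steps in $\oo$. Then move along the points $(0,n)$.

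It remains to treat $L=\langle(v,m)\rangle$ with $m>0$. Put $c=v/(\lambda^m-1)$, and choose a positive integer $q$ with $c\in q^{-1}\oo$. A coset of $L$ consists of the points $(\xi+c\lambda^n,n)$, where $\xi\in q^{-1}\oo$ is fixed and $n$ runs through a residue class modulo $m$. Suppose that its points at heights $n_1<n_2$ lie in $B$. Consider its point at a height $n$ between them, with $n\in J_i$, and put $r=r_i$. Below, $C$ denotes constants depending only on $L$ and $r$.

The point at height $n_2$ and the condition $r_{j+1}\le r_j+1$ give
\begin{equation}\label{conj}
|\xi'|\le C\mu^{\min(n_2,h_i)}\le C\mu^n.
\end{equation}
So we need only show that $\dist(\xi,K(n,R))\le C|\lambda|^n$ for a suitable $R\ge r$. The point at height $n_1$ gives
$$\dist(\xi,K(n_1,r))\le C|\lambda|^{n_1}.$$
If $n_1$ lies in an earlier block, then $|\xi|\le C|\lambda|^n$, which suffices. If $n_1\in J_i$, then $K(n_1,r)\subseteq K(n,R)$, except possibly when $|n_1-b_i|\le r$ and $n>b_i+R$.

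In this remaining case put $\eta=\lambda^{-h_i}\xi\in q^{-1}\oo$. There is $z\in\Pi$ with
$$|z-\eta|\le C|\lambda|^{n_1-h_i}\le C|\lambda|^{b_i+r-h_i},$$
and it suffices to show that $z\in\Pi_R$. Choose $k$, depending only on $L$ and $r$, with $\|\ell\|(r+|c|)|\lambda|^{-k}\le1/(2r)$. There are two possibilities.
\begin{itemize}
\item If $n_2\le h_i-k$, the point at height $n_2$ shows that $\eta$ is within $(r+|c|)|\lambda|^{-k}$ of $\Pi_r$. Hence $\ell(\eta)\le1-1/(2r)$.
\item If $n_2>h_i-k$, then \eqref{conj} bounds $|\eta'|$, and $|\eta|$ is bounded too. Hence $\eta$ lies in a finite subset of $\mathbb Q(\lambda)$ depending only on $L$ and $r$. This set does not contain $\zeta$.
\end{itemize}
Since $\Pi\setminus\Pi_R$ shrinks to $\zeta$, there are $R$ and $\delta>0$, depending only on $L$ and $r$, such that $\dist(\eta,\Pi\setminus\Pi_R)\ge\delta$ in both cases. For $i\ge i(r)$ we have $|z-\eta|<\delta$, and so $z\in\Pi_R$. Thus $\mathcal G$ is connected along cosets.

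\emph{A countable base.}
Let $\zeta_i$ be the sum of the $\lambda^{-j}$ with $1\le j\le4^i$ and $\ell(\lambda^{-j})>0$, and put
$$\gamma_i=(\lambda^{h_i}\zeta_i,\ 3\cdot4^i).$$
As $\zeta_i\to\zeta\notin\Pi_r$, we have $\gamma_i\notin P_i(r)$ for large $i$. Hence the complement $A_0$ of $\{\gamma_i:i\ge0\}$ belongs to $\mathcal G$.

Starting from $A_0$, repeatedly adjoin translates, finite intersections, and one set $B\in\mathcal G$ as in Definition~\ref{conn} for each $S$ and each set $A$ already obtained. The resulting countable family generates an invariant filter $\cF\subseteq\mathcal G$ which contains $A_0$ and is connected along cosets.

\emph{Failure of the factorisation.}
Let $H$ be the group of $y\in\FF_2^\Gamma$ such that
\begin{equation}\label{three}
y(w,n)=y(w,n-1)+y(w+\lambda^{n-1},n-1)
\end{equation}
for all $(w,n)$. The points on the right are obtained from $(w,n)$ by left multiplication by $(0,-1)$ and $(\lambda^{-1},-1)$, so $H$ is shift-stable.

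Define $x$ to be zero at heights at most $0$, and recursively by \eqref{three} at greater heights, except that $1$ is added at each $\gamma_i$. Then $x$ satisfies \eqref{three} on $A_0$. Invariance of $\cF$ and compactness give $x\in U_{\cF/H}$.

For $y\in\FF_2^\Gamma$ put
$$f_i(y)=y(0,h_i)+\sum_{t\in\{0,1\}^{h_i-b_i}}y\Bigl(\sum_{j=1}^{h_i-b_i}t_j\lambda^{h_i-j},\ b_i\Bigr).$$
Iterating \eqref{three} from $(0,h_i)$ down to height $b_i$ shows that $f_i$ vanishes on $H$. It also shows that $f_i(x)$ is the parity of the number of $t\in\{0,1\}^{4^i}$ with $\sum t_j\lambda^{-j}=\zeta_i$. There is exactly one such $t$, the maximiser of $\ell$. So $f_i(x)=1$.

The points occurring in $f_i$ all lie in $P_i(r)$ if $r\ge(1-\mu)^{-1}$. Every member of $\cF$ therefore contains them for large $i$. Thus $f_i(y)=0$ for large $i$ whenever $y\in U_\cF+H$, and $x\notin U_\cF+H$.
\end{proof}

We do not know whether connectedness along cosets suffices for all filters on a finitely generated nilpotent group. Nor do we know whether (1) implies (3) in Theorem~\ref{iff} for filters without a countable base.

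\end{document}
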